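# A Short Proof of the Optimal Interference Nulling Rule in Downlink Multi-Antenna HetNets with Offloading

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-tier heterogeneous network (HetNet), a macro base station can spend up to $U$ degrees of freedom on nulling its interference to offloaded users. Wu, Cui and Clerckx showed that, as the rate threshold tends to zero, the $U$ maximizing the rate coverage probability converges to $N_1-N_2-1$ or $N_1-N_2$, where $N_1$ and $N_2$ are the antenna numbers of the two tiers. In this paper, we prove this theorem without evaluating any coverage probability. First, one inequality shows that the interference-to-signal ratio of every user type has an exponential moment. Then, the outage probability is a convergent power series in the threshold, and the theorem follows by comparing these series. The argument also covers equal leading coefficients, a case not treated in the original proof. Finally, we obtain a criterion for choosing between the two candidates.

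**Index Terms.** Heterogeneous networks, offloading, interference nulling, rate coverage probability, interference-to-signal ratio, stochastic geometry.

## I. Introduction

Biased association moves users from crowded macro-cells to pico-cells, but leaves each offloaded user exposed to a strong macro base station (BS) [4]. The interference nulling (IN) scheme of [1], [2] lets each macro-BS cancel its signal at up to $U$ such users, at the expense of its own beamforming gain. The main design result for this scheme is [1, Theorem 3]: for vanishing rate threshold, the best $U$ converges to $N_1-N_2-1$ or $N_1-N_2$.

The proof in [1] starts from an explicit coverage formula. Faà di Bruno's formula gives the higher derivatives of the interference Laplace transform as sums, over integer partitions, of products of incomplete Beta functions. The loss of a macro-user is found by expanding these functions and passing to the limit in a distance integral. The gain of an offloaded user needs a second argument, with moment bounds quoted from [7]. The later analysis of a user-centric scheme [3] also uses special-function expansions and dominated convergence. Matrix representations [5], [6] make multi-antenna coverage formulas more compact. However, the optimal $U$ can be located without any such formula.

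The closest earlier work is on the interference-to-signal ratio (ISR). Haenggi [7] and Ganti and Haenggi [8] related low-threshold outage in single-tier networks to ISR moments, which [8] evaluates using Bell polynomials. We adopt this viewpoint and borrow two further ideas. Our only Poisson calculation is that of [9] and [8, Lemma 1], carried out at a negative argument. Our comparison of the tiers extends to all user types an inequality used for offloaded users in [1, Appendix E].

In this paper, we bound all four ISRs by one sum of two independent single-tier variables, and show that this sum has an exponential moment. This estimate replaces the derivative formulas, the special functions, the conditional distance distributions and the separate treatment of gain and loss. It also makes the objective analytic at zero, so the optimizer converges even when gain and loss cancel to leading order. The complete proof consists of Lemmas 1 and 2 and the comparison in Section V. It uses only textbook properties of Poisson processes.

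## II. System Model

### A. Downlink Two-Tier Heterogeneous Networks

We use the model of [1]. The macro-BSs ($j=1$) and pico-BSs ($j=2$) form independent homogeneous Poisson point processes (PPPs) in the plane. Tier $j$ has density $\lambda_j>0$, power $P_j>0$, path loss exponent $\alpha_j>2$ and $N_j\ge1$ antennas per BS. The two exponents may differ, and there is no noise.

Let $r_{j,1}<r_{j,2}<\cdots$ be the distances from the typical user to the BSs of tier $j$. Write
$$S_{j,i}=P_jr_{j,i}^{-\alpha_j},\qquad S_j=S_{j,1}$$
for the mean received powers. The gains $g_{j,i}$ of interfering links are i.i.d. unit-mean exponential variables, independent of the PPPs. We attach such a variable to every BS, whether or not it interferes.

### B. User Association

Fix a bias $B>1$. The typical user is a macro-user, an unoffloaded pico-user or an offloaded user on the respective events
$$\mathcal U_1=\{S_1\ge BS_2\},\qquad \mathcal U_{2\bar O}=\{S_1<S_2\},\qquad \mathcal U_{2O}=\{S_2\le S_1<BS_2\}.$$
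It is served by the nearest macro-BS on $\mathcal U_1$ and by the nearest pico-BS otherwise. The probabilities $\mathcal A_1,\mathcal A_{2\bar O},\mathcal A_{2O}$ of these events are positive, because $(S_1,S_2)$ has a positive density on $(0,\infty)^2$. Put $\mathcal A_2=\mathcal A_{2\bar O}+\mathcal A_{2O}$.

### C. Performance Metric

The objective in [1] is the rate coverage probability under the mean load approximation. A user of tier $j$ with signal-to-interference ratio SIR has rate $(W/\bar L_j)\log_2(1+\mathrm{SIR})$. Here $W$ is the bandwidth, $\bar L_j=1+1.28\lambda_u\mathcal A_j/\lambda_j$ is the mean load, and $\lambda_u$ is the user density. The rate exceeds $\tau$ exactly when the SIR exceeds
$$\beta_j(\tau)=e^{c_j\tau}-1,\qquad c_j=\frac{\bar L_j\ln2}{W}>0. \tag{1}$$

## III. Inter-tier Interference Nulling

### A. IN Scheme Description

Fix $U\in\{0,\dots,N_1-1\}$. A macro-BS with $n$ scheduled offloaded users nulls $\min(U,n)$ of them, chosen uniformly. Let $K\ge0$ be this number $n$ at the serving BS of a typical macro-user. Let $\hat K\ge1$ be the corresponding number at the nearest macro-BS of a typical offloaded user.

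The analysis in [1] treats these counts as independent of the distances and interferer gains, with the laws
$$\Pr(K=n)=\frac{3.5^{3.5}\,\Gamma(n+3.5)\,\mu^n}{\Gamma(3.5)\,n!\,(3.5+\mu)^{n+3.5}},\qquad \Pr(\hat K=n)=\frac n\mu\Pr(K=n), \tag{2}$$
where $\mu=\lambda_2\mathcal A_{2O}/(\lambda_1\mathcal A_2)$. These modeling approximations are part of the definition of the objective in [1], and we keep them. The only property of (2) needed for Theorem 1 is that both laws have unbounded support.

An offloaded user is nulled with probability $q_U=\mathrm E[\min(1,U/\hat K)]$. This is strictly increasing in $U$, since
$$q_U-q_{U-1}=\sum_{n\ge U}\frac{\Pr(\hat K=n)}{n}>0. \tag{3}$$

### B. SIR of Each User Type

There are four user types, $k\in\{1,2\bar O,2OC,2O\bar C\}$. The last two are offloaded users with and without nulling. Let
$$J=\sum_{j=1}^2\sum_{i\ge2}g_{j,i}S_{j,i}.$$
A user of type $k$ has $\mathrm{SIR}=H_m/X_k$, with $m$ and the ISR $X_k$ given below. Given $m$, the beamforming gain $H_m$ is $\mathrm{Gamma}(m,1)$ and independent of $X_k$. Each $X_k$ is taken under the conditional law given the event in its row.

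| Type $k$ | Event | $X_k$ | $m$ |
|---|---|---|---|
| $1$ | $\mathcal U_1$ | $(J+g_{2,1}S_2)/S_1$ | $N_1-\min(U,K)$ |
| $2\bar O$ | $\mathcal U_{2\bar O}$ | $(J+g_{1,1}S_1)/S_2$ | $N_2$ |
| $2OC$ | $\mathcal U_{2O}$ | $J/S_2$ | $N_2$ |
| $2O\bar C$ | $\mathcal U_{2O}$ | $(J+g_{1,1}S_1)/S_2$ | $N_2$ |

The $X_k$ do not depend on $U$. Almost surely they are positive and $X_{2OC}<X_{2O\bar C}$.

## IV. Rate Coverage Probability Analysis of Interference Nulling

In this section, we first expand the outage probability of each user type at zero, and then combine the four types.

### A. SIR Outage Probability of Each User Type

**Lemma 1.** *There is $t>0$ such that $\mathrm E[e^{tX_k}]<\infty$ for all four types $k$.*

*Proof:* See Appendix A. ∎

Let $F_{k,m}(\beta)=\Pr(H_m\le\beta X_k)$. We call a function *analytic at zero* if it agrees with a convergent power series on some interval $[0,\varepsilon)$.

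**Lemma 2.** *For every type $k$ and integer $m\ge1$, the function $F_{k,m}$ is analytic at zero, with leading term $\mathrm E[X_k^m]\,\beta^m/m!$.*

*Proof:* See Appendix B. ∎

Lemma 2 shows that the order of the outage probability is the number of degrees of freedom left for the desired signal. The geometry affects only the coefficients.

### B. Rate Coverage Probability

By total probability, the rate coverage probability is $\bar{\mathcal R}_{\rm IN}(U,\tau)=1-\mathcal P_U(\tau)$, where, with $\beta_j=\beta_j(\tau)$,
$$
\begin{aligned}
\mathcal P_U(\tau)={}&\mathcal A_1\sum_{u=0}^U\Pr\big(\min(U,K)=u\big)F_{1,N_1-u}(\beta_1)\\
&+\mathcal A_{2\bar O}F_{2\bar O,N_2}(\beta_2)+\mathcal A_{2O}\Big(q_UF_{2OC,N_2}(\beta_2)+(1-q_U)F_{2O\bar C,N_2}(\beta_2)\Big).
\end{aligned}\tag{4}
$$
By (1) and Lemma 2, each $\mathcal P_U$ is analytic at zero.

This is the objective written out explicitly in [1, Corollary 1]. For completeness, Appendix C recovers the explicit expressions by a counting argument. They are not used below.

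## V. Rate Coverage Probability Optimization of Interference Nulling

In this section, we study
$$U^*(\tau)=\arg\max_{0\le U\le N_1-1}\bar{\mathcal R}_{\rm IN}(U,\tau)=\arg\min_{0\le U\le N_1-1}\mathcal P_U(\tau).$$
If there are several optimizers, $U^*(\tau)$ is selected by any rule independent of $\tau$, such as taking the smallest. Put $D=N_1-N_2$.

### A. Order of the Outage Probability

We apply Lemma 2 to (4), using $\beta_j\sim c_j\tau$. In the first line, the term $u=U$ has the lowest order. That line therefore has leading term $a_U\tau^{N_1-U}$, where
$$a_U=\mathcal A_1\Pr(K\ge U)\,\frac{c_1^{N_1-U}\,\mathrm E[X_1^{N_1-U}]}{(N_1-U)!}>0. \tag{5}$$
The second line has leading term $b_U\tau^{N_2}$, where
$$b_U=\frac{c_2^{N_2}}{N_2!}\Big(\mathcal A_{2\bar O}\mathrm E[X_{2\bar O}^{N_2}]+\mathcal A_{2O}\,q_U\mathrm E[X_{2OC}^{N_2}]+\mathcal A_{2O}(1-q_U)\mathrm E[X_{2O\bar C}^{N_2}]\Big)>0. \tag{6}$$
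By (3) and $X_{2OC}<X_{2O\bar C}$, the sequence $b_U$ is strictly decreasing. Adding the two lines gives, as $\tau\to0$,
$$\mathcal P_U(\tau)\sim\begin{cases}b_U\,\tau^{N_2},&U<D,\\ (a_D+b_D)\,\tau^{N_2},&U=D,\\ a_U\,\tau^{N_1-U},&U>D.\end{cases}\tag{7}$$

### B. Optimal Design Parameter When $\tau\to0$

We can now prove [1, Theorem 3].

**Theorem 1.** *Let $N_1>N_2$. There is $\tau_0>0$ such that, for $0<\tau<\tau_0$, the set of maximizers of $\bar{\mathcal R}_{\rm IN}(\cdot,\tau)$ does not depend on $\tau$ and is contained in $\{D-1,D\}$. In particular, as $\tau\to0$,*
$$U^*(\tau)\to U_0^*\in\{N_1-N_2-1,\;N_1-N_2\}.$$

*Proof:* Both $D-1$ and $D$ are feasible. By (7), the ratio $\mathcal P_U(\tau)/\mathcal P_{D-1}(\tau)$ tends to $b_U/b_{D-1}>1$ if $U<D-1$. It tends to infinity if $U>D$, since then $N_1-U<N_2$. There are finitely many $U$, so for all small $\tau$ only $D-1$ and $D$ can be optimal.

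The difference $\mathcal P_D-\mathcal P_{D-1}$ is analytic at zero. For all small $\tau>0$, it therefore either vanishes identically or has the sign of its first nonzero coefficient. In both cases the set of optimizers is constant. ∎

The condition $N_1>N_2$ is implicit in [1]. If $N_1\le N_2$, then (7) shows that every $\mathcal P_U$ has order $\tau^{N_1-U}$, so $U^*(\tau)=0$ for all small $\tau$.

The specific laws in (2) give a criterion for choosing between the two candidates.

**Corollary 1.** *Let $N_1>N_2$ and*
$$\Delta=\frac{\mathcal A_2\bar L_2^{N_2}}{\lambda_2}\Big(\mathrm E[X_{2O\bar C}^{N_2}]-\mathrm E[X_{2OC}^{N_2}]\Big)-\frac{\mathcal A_1\bar L_1^{N_2}}{\lambda_1}\,\mathrm E[X_1^{N_2}].$$
*Then $U_0^*=D$ if $\Delta>0$, and $U_0^*=D-1$ if $\Delta<0$.*

*Proof:* By (2) and (3), $q_D-q_{D-1}=\Pr(K\ge D)/\mu$. Hence, by (5) and (6), the coefficient of $\tau^{N_2}$ in $\mathcal P_{D-1}-\mathcal P_D$ is
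$$b_{D-1}-b_D-a_D=\frac{\lambda_1\Pr(K\ge D)}{N_2!}\Big(\frac{\ln2}{W}\Big)^{N_2}\Delta.\qquad∎$$

Note that $\Delta$ does not involve $N_1$. When $\Delta\ne0$, each additional macro antenna therefore raises $U_0^*$ by exactly one.

## VI. Conclusions

In this paper, we derived the low-threshold optimal IN parameter of [1] from one exponential moment bound, for arbitrary densities, powers, bias $B>1$ and path loss exponents above two. The leading terms of the outage probabilities leave two candidates, and analyticity makes the choice between them constant near zero.

## Appendix

### A. Proof of Lemma 1

Define the independent single-tier variables
$$Q_j=\sum_{i\ge1}g_{j,i}\,(r_{j,1}/r_{j,i})^{\alpha_j},\qquad j=1,2.$$
For every user type, the interference is at most $S_1Q_1+S_2Q_2$. By the association rule, the mean power of the serving BS is at least $\max(S_1,S_2)/B$. Hence
$$X_k\le B(Q_1+Q_2)$$
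on the event defining $X_k$. If that event has probability $\mathcal A>0$, then
$$\mathrm E[e^{tX_k}]\le\mathcal A^{-1}\,\mathrm E[e^{tBQ_1}]\,\mathrm E[e^{tBQ_2}].$$
It remains to show that $\mathrm E[e^{sQ_j}]<\infty$ for small $s>0$. We drop the index $j$.

The numbers $\pi\lambda r_i^2$ form a unit-rate PPP on $(0,\infty)$. Thus $\xi=\pi\lambda r_1^2$ is unit-mean exponential. Given $\xi$, the points $v_i=(r_i/r_1)^2$, $i\ge2$, form a PPP of rate $\xi$ on $(1,\infty)$. For such a process and any integrable $\varphi\ge0$, Campbell's theorem [10, Sec. 3.2] states that
$$\mathrm E\Big[\prod_{i\ge2}\big(1+\varphi(v_i)\big)\,\Big|\,\xi\Big]=\exp\Big(\xi\int_1^\infty\varphi(v)\,dv\Big).$$
Since $Q=g_1+\sum_{i\ge2}g_iv_i^{-\alpha/2}$, averaging over the gains gives, for $0<s<1$,
$$\mathrm E[e^{sQ}]=\frac1{1-s}\,\mathrm E\prod_{i\ge2}\Big(1+\frac{s}{v_i^{\alpha/2}-s}\Big)=\frac{\mathrm E[e^{\xi\rho(s)}]}{1-s},$$
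where
$$\rho(s)=\int_1^\infty\frac{s\,dv}{v^{\alpha/2}-s}\le\frac{s}{1-s}\cdot\frac2{\alpha-2}.$$
For small $s$ we have $\rho(s)<1$, and so $\mathrm E[e^{\xi\rho(s)}]=1/(1-\rho(s))<\infty$. ∎

### B. Proof of Lemma 2

For $x\ge0$,
$$\Pr(H_m\le x)=\int_0^x\frac{h^{m-1}e^{-h}}{(m-1)!}\,dh=\sum_{n\ge0}\frac{(-1)^n\,x^{m+n}}{(m-1)!\,n!\,(m+n)}.$$
The absolute values of the terms sum to at most $x^me^x/m!\le e^{2x}$. Put $x=\beta X_k$ with $0\le\beta\le t/2$. By Lemma 1 and Fubini's theorem, we may take expectations term by term:
$$F_{k,m}(\beta)=\sum_{n\ge0}\frac{(-1)^n\,\mathrm E[X_k^{m+n}]}{(m-1)!\,n!\,(m+n)}\,\beta^{m+n}.\qquad∎$$

### C. Recovery of the Explicit Coverage Expressions

This appendix is independent of the proof of Theorem 1. It derives [1, Theorems 1 and 2] from the classical identity $\Pr(H_m>x)=\Pr(\mathrm{Poisson}(x)<m)$.

Condition on the user type and the serving distance. For an offloaded user, condition also on $r_{1,1}$. The remaining BSs of the two tiers form independent PPPs outside discs of radii
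$$(d_1,d_2)=\begin{cases}\big(r_{1,1},\,(BP_2/S_1)^{1/\alpha_2}\big)&\text{on }\mathcal U_1,\\ \big((P_1/S_2)^{1/\alpha_1},\,r_{2,1}\big)&\text{on }\mathcal U_{2\bar O},\\ (r_{1,1},\,r_{2,1})&\text{on }\mathcal U_{2O}.\end{cases}$$

Let $S$ be the mean power of the serving BS, and put $s_j=\beta P_j/S$. Give each interferer, of tier $j$, distance $r$ and gain $g$, a conditionally independent Poisson mark of mean $gy$, where $y=s_jr^{-\alpha_j}$. Given the positions and gains, the sum $Z$ of all marks is Poisson with mean $\beta X_k$. The conditional coverage probability is therefore $\Pr(Z<m)$.

After averaging over $g$, a mark equals $a$ with probability $y^a/(1+y)^{a+1}$. By the marking theorem [10, Sec. 5.2], the numbers of tier-$j$ BSs beyond $d_j$ with marks $a=1,2,\dots$ are independent Poisson variables. The substitution $w=1/(1+y)$ gives their means and the sum of these means:
$$\nu_{j,a}=\pi\lambda_j\delta_js_j^{\delta_j}\int_{w_j}^1w^{\delta_j}(1-w)^{a-\delta_j-1}dw,\qquad \nu_j=\pi\lambda_j\delta_js_j^{\delta_j}\int_{w_j}^1w^{\delta_j-1}(1-w)^{-\delta_j}dw<\infty,$$
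where $\delta_j=2/\alpha_j$ and $w_j=1/(1+s_jd_j^{-\alpha_j})$. The total mark $Z_j$ of these BSs thus satisfies
$$\Pr(Z_j=n)=e^{-\nu_j}\sum_{p_1+2p_2+\dots+np_n=n}\ \prod_{a=1}^n\frac{\nu_{j,a}^{p_a}}{p_a!}.$$
This is $\tilde{\mathcal L}^{(n)}_{I_j}(s_j,d_j)/n!$ in the notation of [1].

We have $Z=Z_1+Z_2$, except for type $2O\bar C$, where the nearest macro-BS adds an independent geometric mark with $y=\beta S_1/S_2$. Convolving these laws gives the conditional formula of [1, Lemma 5].

Finally, let $\mathcal A$ be the probability of the association event. On the region allowed by that event, the conditioned distances have density $\mathcal A^{-1}e^{-\pi(\lambda_1d_1^2+\lambda_2d_2^2)}$, multiplied by $2\pi\lambda_jd_j$ for each distance conditioned on. Averaging over these distances and $K$ gives [1, Theorem 1]. Averaging further over the user type and the load $L$, with $\beta=2^{L\tau/W}-1$, gives [1, Theorem 2] for the load law assumed there. Taking $L=\bar L_j$ instead gives [1, Corollary 1], which is $1-\mathcal P_U(\tau)$. ∎
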